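\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\def\Im{\operatorname{Im}}
\def\Int{\operatorname{Int}}
\def\Fix{\operatorname{Fix}}
\def\pr{\operatorname{pr}}
\def\ev{\operatorname{ev}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\J{\mathcal{J}}
\newcommand\A{\mathcal{A}}

\newtheorem{Theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{Ex}{Example}
\newtheorem{rk}{Remark}

\title[A Castelnuovo bound for curves with boundary]{A Castelnuovo bound for $J$-holomorphic curves with Lagrangian boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the area of a simple $J$-holomorphic curve with boundary on a closed Lagrangian submanifold bounds its genus and its number of boundary components, provided that $J$ is real near the Lagrangian and generic away from it. The bound holds in every dimension $2n\geqslant 4$, in every homology class and in finite-dimensional families. In contrast with the closed case, it fails without genericity, even for embedded curves. As an application, we show that for a Maslov zero Lagrangian in a six-manifold, a primitive class contains finitely many simple curves, all topological types taken together.
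\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $(M^{2n},\omega)$ be a closed symplectic manifold. Gromov's compactness theorem requires a bound on the area of a $J$-holomorphic curve and a bound on the topology of its domain. Doan and Walpuski (\cite{DW21}) asked whether, for simple curves, the first bound implies the second, as in Castelnuovo's theorem on projective curves. They proved this for closed curves in dimension six and generic $J$ (\cite{DW21}, \cite{DW23}), and the question is closely tied to the finiteness of Gopakumar--Vafa invariants (\cite{DIW}). The closed case has recently been settled by Zhang (\cite{Zh26a}, \cite{Zh26b}): for \emph{every} $J$, the genus is at most quadratic in the area.

Now let $L\subset M$ be a closed Lagrangian submanifold. The same question arises for curves with boundary on $L$. The counts of Ekholm and Shende (\cite{ES19}) are sums over all topological types, and the predictions of Ooguri--Vafa and Labastida--Mari\~no--Vafa (\cite{OV00}, \cite{LMV00}) suggest that only finitely many types should occur in each class. The expected dimension of the space of curves with domain $\Sigma$ and Maslov index $\mu$ is
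\[ (n-3)\chi(\Sigma)+\mu . \]
For $n\geqslant 4$ this gives a bound in each class for generic $J$. For $n=2$ and $n=3$ it gives nothing. To our knowledge no bound was known in these dimensions, unless a global involution of $M$ turns the curves into closed ones.

The new difficulty is that a curve can overlap itself along its boundary. Such overlaps were analyzed by Kwon--Oh (\cite{KO00}) and Lazzarini (\cite{La00}, \cite{La11}), and by Perrier (\cite{Pe18}) for immersed Lagrangians. Lazzarini and Perrier study a coincidence relation in $\Sigma\times\Sigma$, cut the curve along the set of points related to the boundary (its \emph{frame}), and apply transversality to the simple pieces. Zehmisch (\cite{Ze15}) extended the transversality step to dimension four. These works concern one curve with a given domain. We apply their idea to limits of curves whose topology is not bounded, and we make it quantitative.

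\subsection{Main theorem}
Throughout the paper $n\geqslant 2$, and $\J(M,\omega)$ is the space of smooth compatible almost complex structures with the $\mathcal C^\infty$ topology.

\begin{defi}
A \emph{$J$-holomorphic curve} is a smooth $J$-holomorphic map $u:(\Sigma,\partial\Sigma)\to(M,L)$ which is non-constant on each component of the compact Riemann surface $\Sigma$. We allow $\Sigma$ to be disconnected and $\partial\Sigma$ to be empty. The \emph{area} of $u$ is $\A(u)=\int u^*\omega$.

A point $x\in\Int(\Sigma)$ is \emph{injective} if $du_x\neq0$ and $u^{-1}(u(x))=\{x\}$. The curve is \emph{simple} if its injective points are dense.
\end{defi}

If $\Sigma$ is connected, of genus $g$ and with $b$ boundary components, then $-\chi(\Sigma)=2g+b-2$. So an upper bound on $-\chi(\Sigma)$ leaves finitely many topological types.

\begin{defi}
A structure $J_0\in\J(M,\omega)$ is \emph{real near $L$} if a neighborhood of $L$ carries a smooth involution $\sigma$ with fixed point set $L$ such that $d\sigma\circ J_0=-J_0\circ d\sigma$.
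\end{defi}

\begin{rk}
Every $L$ admits such structures: let $\sigma$ be the fiberwise reflection of a Weinstein neighborhood and build $J_0$ from a $\sigma$-invariant metric. An integrable structure is real near any real-analytic Lagrangian, for instance near a special Lagrangian in a Calabi--Yau manifold. We do not ask $\sigma$ to extend to $M$ or to be anti-symplectic.
\end{rk}

We fix such a pair $(J_0,\sigma)$. Let $h$ be the average of the metric $\omega(\cdot,J_0\cdot)$ and of its pullback by $\sigma$. Let $d$ be the distance of $h$ and $r=d(\cdot,L)$. Choose $t_0>0$ so small that $U=\{r<3t_0\}$ is a tubular neighborhood whose closure lies in the domain of $\sigma$ and in a Weinstein neighborhood. We work in the space
\[ \J=\{J\in\J(M,\omega)\ :\ J=J_0\text{ on }\overline U\}. \]
A subset of $\J$ is of \emph{second category} if it contains a countable intersection of dense open sets.

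\begin{Theo}\label{Theo:main}
For each $E>0$ there is a dense open subset $\J_E\subset\J$ with the following property. For every compact set $\mathcal K\subset\J_E$ there is a number $N$ such that
\[ -\chi(\Sigma)\leqslant N \]
for every $J\in\mathcal K$ and every connected simple $J$-holomorphic curve $u:(\Sigma,\partial\Sigma)\to(M,L)$ with $\partial\Sigma\neq\emptyset$ and $\A(u)\leqslant E$.

Moreover, any smooth family in $\J$ parameterized by a compact manifold has arbitrarily small perturbations contained in the second category set $\J_{\mathrm{reg}}=\bigcap_{E\in\mathbb N}\J_E$.
\end{Theo}

The theorem rests on an estimate which holds for every $J\in\J$. It involves the distance between a curve and its mirror image on one hypersurface surrounding $L$.

\begin{defi}\label{defi:separated}
Let $0<\delta\leqslant t_0/2$. A compact set $S\subset M$ is \emph{$\delta$-separated} if there is $t\in[2\delta,t_0]$ such that
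\[ d(p,\sigma(q))>\delta\qquad\text{for all }p,q\in S\cap U\text{ with }r(p)=t. \]
\end{defi}

\begin{Theo}\label{Theo:estimate}
For each $J\in\J$ there is a constant $C$, locally uniform in $J$, such that every connected simple $J$-holomorphic curve $u$ with non-empty boundary and $\delta$-separated image satisfies
\[ -\chi(\Sigma)\leqslant C\,\delta^{-4}\A(u)^2 . \]
\end{Theo}

Neither the genericity in Theorem \ref{Theo:main} nor the dependence on $\delta$ in Theorem \ref{Theo:estimate} can be dropped. So the direct analog of Zhang's theorem is false.

\begin{Theo}\label{Theo:counter}
Let $n\geqslant3$, $M=\C^n/(\Z+i\Z)^n$ and $L=\{\Im z=0\}$. There is a smooth compatible $J$, equal to the standard structure near $L$, such that a single primitive class in $H_2(M,L)$ contains an embedded $J$-holomorphic torus with $2k$ holes for every $k\geqslant2$.
\end{Theo}

The assumption that $J$ is real near $L$ puts no condition on the pair $(M,L)$, but it is a condition on $J$. We do not prove the bound for a generic element of the larger space $\J(M,\omega)$.

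\subsection{Applications}
The first consequence is a compactness theorem with no topological hypothesis.

\begin{coro}\label{coro:compact}
Let $\mathcal K\subset\J_E$ be compact. Every sequence of connected simple $J_k$-holomorphic curves with non-empty boundary, $J_k\in\mathcal K$ and area at most $E$ has a Gromov convergent subsequence. Such curves realize finitely many triples $(g,b,A)$ with $A\in H_2(M,L)$. Any two points of $\J_E$ are joined by a path in $\J_E$, which may be taken as $\mathcal K$.
\end{coro}

The second concerns the setting of open Gromov--Witten theory on Calabi--Yau threefolds. A class is \emph{primitive} if it is not of the form $mB$ with $m\geqslant2$.

\begin{coro}\label{coro:CY}
Assume that $n=3$ and that the Maslov class vanishes on $H_2(M,L)$. For $J$ in a second category subset of $\J$ and every $A\in H_2(M,L)$, the connected simple curves with non-empty boundary in the class $A$
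\begin{enumerate}[label=(\roman*)]
\item are embedded and have finitely many topological types,
\item are finite in number, up to reparameterization, if $A$ is primitive.
\end{enumerate}
\end{coro}

\subsection{Outline of the proof of the Main Theorem}
Consider a sequence of curves of bounded area. Their images converge to a compact set $S$, which comes with no parameterization. Near $L$, the set $S\cup\sigma(S)$ is a holomorphic subvariety, and the points of its normalization fixed by $\sigma$ form finitely many circles. These circles play the role of the frame. Cutting along them shows that $S$ is the image of a simple curve with compact domain.

Fredholm theory therefore applies to $S$. For $S$ to share an open piece with its mirror image is a condition of infinite codimension. So for generic $J$ the set $S$ is separated, and so are the curves close to it.

It remains to bound the topology of a separated curve. Let $\widehat\Sigma$ be the double of its domain. The map $u$ does not extend to $\widehat\Sigma$, but separation allows us to define its coincidence relation as a compact subset of $\widehat\Sigma\times\widehat\Sigma$. As in \cite{La11} and \cite{Pe18}, an open-and-closed argument shows that this relation is the diagonal $\Delta$, up to finitely many points. It is also the zero set of an almost holomorphic section, given by the secant from one point of the curve to the other. From this section we get a two-form with non-negative square, and integrating it bounds $-\Delta\cdot\Delta=-2\chi(\Sigma)$.

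The secant estimate \eqref{eq:secant} is the one on which Zhang's bound for closed curves is based. The regularization in \S\ref{subsub:proofestimate} is modeled on Demailly's self-intersection inequality (\cite{De92}). The use of currents in place of stable maps goes back to Taubes in dimension four and is due to Doan and Walpuski in higher dimensions.

\subsection{Outline of the paper}
Section \ref{sec:mirror} begins with examples and the proof of Theorem \ref{Theo:counter}. It then describes limits of curves and proves Theorems \ref{Theo:estimate} and \ref{Theo:main}. Section \ref{sec:consequences} proves the corollaries and lists what remains open.

\section{The mirror image of a $J$-holomorphic curve}\label{sec:mirror}

We will use two elementary facts. First, $\omega$ has a primitive near $\overline U$ which vanishes on $L$. By Stokes' theorem, \emph{no component of a $J$-holomorphic curve is contained in $\overline U$}. In particular, each component of a simple curve has an injective point mapped outside $\overline U$.

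Second, let $\widehat\Sigma=\Sigma\cup_{\partial\Sigma}\overline\Sigma$ be the double of $\Sigma$, with its anti-holomorphic involution $\iota$. For $J\in\J$, a curve $u$ extends to the open set $\Sigma^\sharp=\Sigma\cup\iota(u^{-1}(U))$ by
\[ \hat u=u\ \text{ on }\Sigma,\qquad \hat u=\sigma\circ u\circ\iota\ \text{ on }\iota(u^{-1}(U)). \]
This map is $\mathcal C^1$ and $J$-holomorphic, hence smooth.

\subsection{Examples of curves with unbounded topology}

\begin{Ex}\label{ex:slit}
Take $L=\R P^n\subset\C P^n$ with the standard complex structure. Slit a real line $\C P^1$ along $k$ disjoint closed intervals of $\R P^1$. The slit sphere is one half of the hyperelliptic curve branched at the $2k$ endpoints. So we get a simple curve, smooth up to the boundary, with $k$ boundary components and with the area of a line. Its image is equal to its mirror image.
\end{Ex}

These curves are not injective on the boundary. We now open the slits.

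\begin{proof}[Proof of Theorem \ref{Theo:counter}]
Let $I_k=\{z\in\R/\Z:\cos(4\pi kz)\geqslant0\}$, a union of $2k$ intervals. The function $\cos(4\pi kz)$ has no zero on $(\C/\Z)\setminus I_k$. Its winding number is $2$ around each interval and $\pm2k$ around the cylinder. Hence it has a holomorphic square root $w_k$ there. The closure of the graph of $w_k$ is one half of the smooth curve $w^2=\cos(4\pi kz)$, and is bounded by the $2k$ real ovals of this curve.

Let $\psi$ be a smooth function equal to $1$ on $[-\frac18,\frac18]$ and to $0$ outside $[-\frac14,\frac14]$. For $\varepsilon_k>0$ small, view $f_k(z)=\varepsilon_k\psi(\Im z)w_k(z)$ as a function on the slit torus, and let $C_k\subset M$ be the closure of
\[ \{(z,f_k(z),1/k,0,\ldots,0)\}. \]
This is an embedded torus with $2k$ holes and with boundary on $L$. It is a complex curve except where $\frac18\leqslant|\Im z_1|\leqslant\frac14$. This part of $C_k$ lies in the open set
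\[ B_k=\left\{\tfrac19<|\Im z_1|<\tfrac13,\ |z_3-\tfrac1k|<\tfrac1{4k^2}\right\}. \]
The sets $B_k$, $k\geqslant 2$, are pairwise disjoint, stay away from $L$, and $B_k$ does not meet $C_l$ for $l\neq k$.

For a symplectic plane $\Pi\subset\C^n$, let $\mathbf J(\Pi)$ be the compatible complex structure obtained by applying the polar decomposition, with the Euclidean metric, to $\Pi$ and to its symplectic complement. It preserves $\Pi$, depends smoothly on $\Pi$, and is standard when $\Pi$ is a complex line. Choose a real cutoff function $\kappa_k(z_3)$, supported in $\{|z_3-\frac1k|<\frac1{4k^2}\}$ and equal to $1$ at $\frac1k$. On $B_k$ put $J=\mathbf J(\Pi)$, where $\Pi$ is the graph of $\kappa_k(z_3)\,df_k(z_1)$ in the first two coordinates. Elsewhere let $J$ be standard.

The modification made in $B_k$ has compact support in $B_k$. Its $\mathcal C^k$ norm is at most $2^{-k}$ if $\varepsilon_k$ is small enough. Then $J$ is smooth and every $C_k$ is $J$-holomorphic.

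Letting the second coordinate shrink to $0$ shows that each $C_k$ represents the class of the first factor of $M$, which has area $1$. Since $H_1(L)\to H_1(M)$ is injective, $H_2(M)\to H_2(M,L)$ is onto and $\omega$ is integral on $H_2(M,L)$. So this class is primitive.
\end{proof}

\subsection{Local structure of curves and currents}
We recall two known results. The first follows from the normal form of Micallef and White (\cite[Section 6]{MW95}, see also \cite[Appendix E]{MS12}).

\begin{prop}\label{prop:MW}
Let $v_1,v_2:(\C,0)\to(M,p)$ be non-constant $J$-holomorphic germs, possibly equal. Either $(0,0)$ is isolated in $\{(x,y):v_1(x)=v_2(y)\}$, or there are an injective $J$-holomorphic germ $v$ and non-constant holomorphic germs $\varphi_1,\varphi_2:(\C,0)\to(\C,0)$ such that $v_1=v\circ\varphi_1$ and $v_2=v\circ\varphi_2$.
\end{prop}

Let $V\subset M$ be open. A \emph{subvariety} of $V$ is the image of a proper, nowhere locally constant, $J$-holomorphic map $v:Y\to V$, where $Y$ is a Riemann surface without boundary and $v^{-1}(v(y))=\{y\}$ for $y$ outside a closed discrete set. By Proposition \ref{prop:MW}, the points of $Y$ correspond to the local branches of the image. So $(Y,v)$ is unique up to isomorphism, and we call it the \emph{normalization}. For the same reason, if a subvariety is contained in another, the normalization of the first is a union of components of the normalization of the second.

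\begin{prop}\label{prop:RT}
Let $J_k\to J$ in $\J(M,\omega)$. Let $v_k:Y_k\to V$ be proper, nowhere locally constant, $J_k$-holomorphic maps from Riemann surfaces without boundary, with $\int v_k^*\omega\leqslant E$. After passing to a subsequence, the associated currents converge to an integral cycle $T$ in $V$, calibrated by $\omega$ and of mass at most $E$. The support of $T$ is a (possibly empty) subvariety of $V$, and it is the local Hausdorff limit of the images $v_k(Y_k)$.
\end{prop}

This combines the Federer--Fleming compactness theorem, the monotonicity formula and the theorem of Rivi\`ere and Tian (\cite{RT09}) that such a cycle is a $J$-holomorphic curve. A detailed account, based on the regularity theory of De Lellis--Spadaro--Spolaor, is in \cite[Sections 4 and 5]{DW21}. No bound on the topology of $Y_k$ is required.

\subsection{Cutting a limit along its frame}

\begin{prop}\label{prop:limit}
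Let $J_k\to J$ in $\J$, and let $u_k$ be $J_k$-holomorphic curves with $\A(u_k)\leqslant E$. After passing to a subsequence, the images of the $u_k$ converge in the Hausdorff distance to the image of a simple $J$-holomorphic curve $u$, possibly disconnected, with $\A(u)\leqslant E$.
\end{prop}

\begin{proof}
We may assume that the images converge to a compact set $S$. We apply Proposition \ref{prop:RT} twice. Applied to the restriction of $u_k$ to $u_k^{-1}(M\setminus L)$, it shows that $S^\circ=S\setminus L$ is a subvariety of $M\setminus L$ of area at most $E$. Applied to the restriction of $\hat u_k$ to $\hat u_k^{-1}(U)$, which is proper and has bounded area, it shows that
\[ \widehat S=(S\cap U)\cup\sigma(S\cap U) \]
is a subvariety of $U$.

Let $v:Y\to U$ be the normalization of $\widehat S$. By uniqueness, there is an anti-holomorphic involution $\tau$ of $Y$ with $v\circ\tau=\sigma\circ v$. The set
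\[ v^{-1}(L)=\{y\in Y: v(y)=v(\tau(y))\} \]
is compact. It contains $\Fix(\tau)$, which is therefore a finite union of embedded circles. Its other points are non-injective points of $v$, so there are finitely many of them. In particular $\widehat S\setminus L$ is dense in $\widehat S$. Since $\sigma$ fixes $L$, it follows that $S^\circ$ is dense in $S$.

The subvariety $S^\circ\cap U$ of $U\setminus L$ is contained in $\widehat S\setminus L$. So its normalization $Y'$ is a union of components of $Y\setminus v^{-1}(L)$. Cut $Y$ along the circles of $\Fix(\tau)$. The closure $Y''$ of $Y'$ in the resulting bordered surface is a union of components of that surface. It differs from $Y'$ by boundary circles and finitely many interior points, all mapped to $L$.

Now glue $Y''$ to the normalization of $S^\circ$ along their common open subset $Y'$. We obtain a bordered Riemann surface $\Sigma$ and a smooth $J$-holomorphic map $u:(\Sigma,\partial\Sigma)\to(M,L)$. This map is proper over $U$ and over $M\setminus L$, so $\Sigma$ is compact. Its image is the closure of $S^\circ$, which is $S$. It restricts over $M\setminus L$ to the normalization of $S^\circ$, so it is simple and has area at most $E$.
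\end{proof}

\subsection{The topology of a separated curve}
In this subsection we prove Theorem \ref{Theo:estimate}. Fix $J$, $u$, $\delta$ as in that theorem and $t$ as in Definition \ref{defi:separated}. The letter $c$ stands for constants which do not depend on $u$, $\delta$ or $t$, and are locally uniform in $J$.

\subsubsection{The secant section}
Fix a function $\kappa:M\to[0,1]$, supported in $U$ and equal to $1$ on $\{r\leqslant2t_0\}$. The metric
\[ h_J=\kappa h+(1-\kappa)\,\omega(\cdot,J\cdot) \]
is Hermitian for $J$. If $D$ is its Levi-Civita connection, then $\nabla=D-\frac12J(DJ)$ is a unitary connection on $TM$. On $\{r<2t_0\}$, the involution $\sigma$ preserves $h_J$ and $\nabla$. In this subsection $d$ is the distance of $h_J$, which does not affect Definition \ref{defi:separated}. After multiplying $\delta$ by a constant, we may assume that it is less than half the injectivity radius.

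For $d(p,q)<\delta$, put $f(p,q)=\exp_p^{-1}(q)$. This is a section of $\pr_1^*TM$ near the diagonal of $M\times M$, with $|f(p,q)|=d(p,q)$. Along the diagonal its derivative is $(v,w)\mapsto w-v$, which is complex linear. Hence, for every tangent vector $\xi$,
\begin{equation}\label{eq:secant}
|\nabla_{J\xi}f-J\nabla_\xi f|\leqslant c\,|f|\,|\xi|,\qquad |\nabla_\xi f|\leqslant c\,|\xi| .
\end{equation}

Let $X=\widehat\Sigma\times\widehat\Sigma$, with complex structure $j$ and diagonal $\Delta$. Let $\nu$ be the two-form on $\widehat\Sigma$ which is the area form of $u^*h_J$ on $\Sigma$ and satisfies $\iota^*\nu=-\nu$. Near $\partial\Sigma$ it is the area form of $\hat u^*h_J$, so it is smooth. We write
\[ a=\int_\Sigma\nu\leqslant c\,\A(u),\qquad \varpi=\pr_1^*\nu+\pr_2^*\nu,\qquad |\xi|^2=\varpi(\xi,j\xi)\ \text{ for }\xi\in TX. \]

\begin{lemma}\label{lemm:section}
There are an open set $W\subset X$ containing $\Delta$, a Hermitian bundle $\mathcal E\to W$ with a unitary connection, and a smooth section $F$ of $\mathcal E$ with the following properties.
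\begin{enumerate}[label=(\roman*)]
\item Near each point of $W$, the data $(\mathcal E,\nabla,F)$ and the seminorm $|\cdot|$ are pulled back from $(\pr_1^*TM,\nabla,f)$ and the product metric by a map $v_1\times v_2$. Here $v_1$ and $v_2$ are non-constant and are both holomorphic for $J$, or both for $-J$. Near a point of $\Delta$ we have $v_1=v_2$.
\item The set $\{|F|\leqslant\delta/2\}$ is compact.
\item If $x\in\Sigma$, $u(x)\notin U$ and $F(x,y)=0$, then $y\in\Sigma$ and $u(y)=u(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W^+$ be the set of $(x,y)\in\Sigma\times\Sigma^\sharp$ such that $d(u(x),\hat u(y))<\delta$ and
\[ y\in\Sigma\quad\text{or}\quad r(u(x))<t . \]
Put $W^-=(\iota\times\iota)(W^+)$ and $W=W^+\cup W^-$. Since $t\geqslant2\delta$, the condition $r(u(x))<t$ follows from the condition on the distance when $x$ or $y$ is close to $\partial\Sigma$. Since $\sigma$ is an isometry near $L$, the set $W$ is given near $\partial\Sigma\times\widehat\Sigma$ by the single inequality $d(\hat u(x),\hat u(y))<\delta$. So $W$ is open.

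On $W^+$ we pull back by $\hat u\times\hat u$, using the complex structure $J$. On $W^-$ we pull back by $(\hat u\circ\iota)\times(\hat u\circ\iota)$, using $-J$. Near the points of $W$ in $\partial\Sigma\times\widehat\Sigma$, both maps are defined, take values in $\{r<2t_0\}^2$ and differ by $\sigma\times\sigma$. There $\sigma$ is an isomorphism from $(h_J,\nabla,J)$ to $(h_J,\nabla,-J)$ and commutes with the exponential map. So $d\sigma$ glues the two pullbacks smoothly. This gives (i), and (iii) is clear from the definition of $W^+$.

For (ii), consider a sequence in $W^+\cap\{|F|\leqslant\delta/2\}$ converging in $X$ to $(x,y)$. If the limit is not in $W^+$, then $y\in\overline\Sigma$, $r(u(x))=t$ and $d(u(x),\sigma(u(\iota y)))\leqslant\delta/2$. This contradicts the separation of the image of $u$.
\end{proof}

\subsubsection{The coincidence relation of the double}
The next proof follows the argument by which \cite{La11} and \cite{Pe18} show that the coincidence relation projects openly.

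\begin{lemma}\label{lemm:finite}
The section $F$ has finitely many zeros outside $\Delta$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of accumulation points of $F^{-1}(0)\setminus\Delta$. By Lemma \ref{lemm:section}(ii), it is a compact subset of $W$, and it is enough to show that it is empty.

Let $(x,y)\in\mathcal R$. By Lemma \ref{lemm:section}(i) and Proposition \ref{prop:MW}, the zero set of $F$ near $(x,y)$ is a complex curve $\{\varphi_1(x')=\varphi_2(y')\}$. This curve has a branch through $(x,y)$ other than $\Delta$. The branch is contained in $\mathcal R$. It is not a fiber of $\pr_1$, because $\varphi_2$ is not constant, so it projects onto a neighborhood of $x$. Thus $\pr_1(\mathcal R)$ is open and closed in the connected surface $\widehat\Sigma$.

Now take an injective point $x$ with $u(x)\notin\overline U$. By Lemma \ref{lemm:section}(iii), the only zero of $F$ above $x$ is $(x,x)$. It is not in $\mathcal R$, since $u$ is injective near $x$. So $x\notin\pr_1(\mathcal R)$, and $\mathcal R$ is empty.
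\end{proof}

Near a point of $\Delta$, use the same holomorphic coordinate on both factors and put $s=y-x$. The section $F$ vanishes on $\Delta$, and its derivative in $y$ is complex linear there. In a local frame we therefore have $F=s\,A(x)+F_2$, where $F_2$ is smooth and vanishes to second order along $\Delta$. Hence
\begin{equation}\label{eq:G}
F=s\,G\qquad\text{with $G$ Lipschitz and }G(x,x)=A(x).
\end{equation}
The vector $A(x)$ vanishes exactly when $x$ or $\iota x$ is a critical point of $u$. There are finitely many such points, since $\hat u$ is holomorphic across $\partial\Sigma$.

\subsubsection{Angular forms}
For a nowhere vanishing section $H$ of a Hermitian bundle with a unitary connection, put
\[ \theta(H)=\frac{\Im\langle\nabla H,H\rangle}{|H|^2}. \]
Our Hermitian products are complex linear in the first variable. If $s$ is a non-vanishing function, then $\theta(sH)=d\arg s+\theta(H)$.

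\begin{lemma}\label{lemm:angular}
Let $R$ be the curvature of the connection. If
\[ |\nabla_{j\xi}H-i\nabla_\xi H|\leqslant c\,|H|\,|\xi|\quad\text{and}\quad|R(\xi,j\xi)|\leqslant c\,|\xi|^2, \]
then $d\theta(H)(\xi,j\xi)\geqslant-(c+c^2)|\xi|^2$.
\end{lemma}

\begin{proof}
Let $e=H/|H|$, so that $\langle\nabla e,e\rangle=i\theta(H)$. Denote by $\perp$ the orthogonal projection onto the complement of $\C e$. Differentiating gives
\[ d\theta(H)(\xi,j\xi)=\Im\langle R(\xi,j\xi)e,e\rangle+\frac{2\Im\langle(\nabla_{j\xi}H)^\perp,(\nabla_\xi H)^\perp\rangle}{|H|^2}. \]
Write $(\nabla_\xi H)^\perp=|H|\,p$ and $(\nabla_{j\xi}H)^\perp=|H|\,(ip+q)$, with $|q|\leqslant c|\xi|$. The last term is $2|p|^2+2\Im\langle q,p\rangle\geqslant-\frac12|q|^2$.
\end{proof}

We will also use a fact from linear algebra. If a real two-form $\Omega$ on $\C^2$ satisfies $\Omega(\xi,j\xi)\geqslant0$ for all $\xi$, then
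\begin{equation}\label{eq:square}
\Omega\wedge\Omega=\Omega^{1,1}\wedge\Omega^{1,1}+2\,\Omega^{2,0}\wedge\overline{\Omega^{2,0}}\geqslant0 .
\end{equation}

\subsubsection{Proof of Theorem \ref{Theo:estimate}}\label{subsub:proofestimate}
Let $Z$ be the finite set formed by the zeros of $F$ outside $\Delta$ and the points $(x,x)$ with $A(x)=0$. Choose disjoint closed coordinate balls $B_z\subset\{|F|<\delta/4\}$ centered at the points $z\in Z$, with $B_z\cap\Delta=\emptyset$ if $z\notin\Delta$. In $B_z$ write $F=sG$, as in \eqref{eq:G} if $z\in\Delta$, and with $s=1$ otherwise. Then $z$ is the only zero of $G$ in $B_z$. Let $\psi$ be a smooth real function supported in the interior of the balls and equal to $1$ near $Z$.

For $\varepsilon>0$ define a smooth one-form on $W\setminus\Delta$ by
\[ \theta_\varepsilon=\begin{cases}\theta(F)&\text{outside the balls},\\ d\arg s+\theta(G,\varepsilon\psi)&\text{in }B_z.\end{cases} \]
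Here $(G,\varepsilon\psi)$ is a nowhere vanishing section of $\mathcal E\oplus\C$. Let $\rho=\rho_0(|F|/\delta)$, where $\rho_0$ is a fixed cutoff function with values in $[0,1]$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. By Lemma \ref{lemm:section}(ii), $\rho$ extends by zero to a smooth function on $X$. On $X\setminus\Delta$ we put
\[ \eta_\varepsilon=\frac1{2\pi}\,d(\rho\,\theta_\varepsilon). \]
We let $\eta_0=\frac1{2\pi}d(\rho\,\theta(F))$, which is defined on $X\setminus(\Delta\cup Z)$.

\medskip\noindent\textbf{First step: positivity.}
By \eqref{eq:secant} and Lemma \ref{lemm:section}(i), Lemma \ref{lemm:angular} applies to $F$. On the support of $d\rho$ we have $|d\rho(\xi)|\leqslant c\delta^{-1}|\xi|$ and $|\theta(F)(\xi)|\leqslant c\delta^{-1}|\xi|$. Hence there is a number $K=c\,\delta^{-2}$ such that
\[ (K\varpi+\eta_0)(\xi,j\xi)\geqslant0 . \]
Since $s$ is holomorphic, we have $|\nabla_{j\xi}G-i\nabla_\xi G|\leqslant c|G||\xi|$ off $\Delta$. So Lemma \ref{lemm:angular} also applies to $(G,\varepsilon)$, with constants independent of $\varepsilon$. After increasing $c$, we get $(K\varpi+\eta_\varepsilon)(\xi,j\xi)\geqslant0$ on the neighborhood of $Z$ where $\psi=1$.

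On the rest of the balls, $|G|$ is bounded below and $G$ is Lipschitz. There the forms $\eta_\varepsilon$ are bounded and converge uniformly to $\eta_0$. Outside the balls $\eta_\varepsilon=\eta_0$. By \eqref{eq:square},
\begin{equation}\label{eq:positive}
\liminf_{\varepsilon\to0}\int_X(K\varpi+\eta_\varepsilon)^2\geqslant0 .
\end{equation}

\medskip\noindent\textbf{Second step: the cohomology class.}
Choose a Hermitian metric on $\mathcal O(\Delta)$. Let $s_\Delta$ be the canonical section and $\gamma$ the Chern form. Then $\gamma$ is Poincar\'e dual to $\Delta$, and $d\theta(s_\Delta)=-2\pi\gamma$ off $\Delta$. Put
\[ \beta_\varepsilon=\rho\,\theta_\varepsilon-\theta(s_\Delta). \]
This form is smooth off $\Delta$. Near a point of $\Delta$ the two terms $d\arg s$ cancel, so $\beta_\varepsilon$ is the sum of a smooth form and of $\theta(G,\varepsilon\psi)$. The latter is the pullback of a smooth form by a Lipschitz map. Therefore $\beta_\varepsilon$ is bounded, its distributional differential is bounded, and almost everywhere
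\[ \eta_\varepsilon=-\gamma+\frac1{2\pi}\,d\beta_\varepsilon . \]
Approximate $\beta_\varepsilon$ by smooth forms whose differentials converge to $d\beta_\varepsilon$ in $L^2$. Stokes' theorem gives
\[ \int_X(K\varpi+\eta_\varepsilon)^2=\int_X(K\varpi-\gamma)^2=K^2\int_X\varpi^2-2K\int_\Delta\varpi+\Delta\cdot\Delta . \]
The form $\nu$ has total mass $2a$, and $\Delta\cdot\Delta=\chi(\widehat\Sigma)=2\chi(\Sigma)$. So the right-hand side is $8K^2a^2-8Ka+2\chi(\Sigma)$. With \eqref{eq:positive} we conclude that
\[ -\chi(\Sigma)\leqslant4K^2a^2\leqslant C\,\delta^{-4}\A(u)^2 . \]
This proves Theorem \ref{Theo:estimate}.\qed

\subsection{Generic curves are separated}

\begin{defi}
A curve $u$ has a \emph{mirror overlap} if there is a non-empty open set $O\subset\Sigma$ such that $u(O)\subset U\setminus L$ and $\sigma(u(O))\subset u(\Sigma)$.
\end{defi}

\begin{lemma}\label{lemm:separated}
Let $J\in\J$. If a $J$-holomorphic curve has no mirror overlap, then its image is $\delta$-separated for some $\delta$.
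\end{lemma}

\begin{proof}
Suppose that for every $t\in(0,t_0]$ there are $x_t,y_t\in u^{-1}(U)$ with $r(u(x_t))=t$ and $u(x_t)=\sigma(u(y_t))$. These pairs form an uncountable subset of $u^{-1}(U\setminus L)^2$, so they accumulate at one of them. At this pair we apply Proposition \ref{prop:MW} to $u$ and to $\sigma\circ u$, the latter with the conjugate structure on its domain. Since non-constant holomorphic maps are open, we obtain a mirror overlap.

So for some $t$, the compact set $u(\Sigma)\cap\{r=t\}$ is disjoint from the compact set $\sigma(u(\Sigma)\cap\{r\leqslant 2t_0\})$. Any small enough $\delta$ will do.
\end{proof}

The next proposition adapts the count of coincidence points which Lazzarini uses to exclude overlaps along the boundary (see also \cite[Section 3.1]{Pe18}). A mirror overlap is two-dimensional, so we may prescribe one point of each pair. This is why the case $n=2$ needs no separate treatment.

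\begin{prop}\label{prop:generic}
Let $P$ be a compact manifold. Every smooth family $(J_p)_{p\in P}$ in $\J$ has arbitrarily small perturbations $(J'_p)$ in $\J$ such that, for all $p$, no simple $J'_p$-holomorphic curve has a mirror overlap.
\end{prop}

\begin{proof}
We perturb in Floer's way (\cite{Fl88}). Let $\mathcal Y$ be a small ball in a separable Banach space of smooth infinitesimal deformations of the family, vanishing on $P\times\overline U$. We choose this space so that it embeds continuously in $\mathcal C^\infty$, and contains deformations with any prescribed value at any point of $P\times(M\setminus\overline U)$ and arbitrarily small support. Each $Y\in\mathcal Y$ defines a family $(J_{p,Y})$ in $\J$.

Up to isomorphism, every compact Riemann surface belongs to one of countably many finite-dimensional smooth families $(j_b)_{b\in B}$ of complex structures on fixed surfaces $\Sigma$. Fix one such family, an integer $\mu$ and a countable dense set $Q\subset\Int(\Sigma)$. Put
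\[ m=\dim P+\dim B+n\chi(\Sigma)+\mu, \]
choose $k$ with $(2n-2)k>m$, and choose distinct points $x_1,\ldots,x_k\in Q$.

Let $\mathcal M$ be the set of tuples $(Y,p,b,u,y_1,\ldots,y_k)$ such that
\begin{enumerate}
\item $u$ is a $(j_b,J_{p,Y})$-holomorphic curve of Maslov index $\mu$,
\item each component of $\Sigma$ has an injective point mapped outside $\overline U$,
\item the $y_i$ are interior points, distinct from each other and from all the $x_l$.
\end{enumerate}
Condition (2) is open. At such a tuple, consider the linearized Cauchy--Riemann operator in the variables $(u,Y)$, with values in $L^q$ for some $q>2$. We restrict it to those variations of $u$ which vanish at the $2k$ marked points. Its image is closed and of finite codimension. An element of the annihilator solves the adjoint equation away from the marked points. By varying $Y$, we see that it vanishes near each injective point mapped outside $\overline U$. By (2) and unique continuation, it vanishes almost everywhere. So the restricted operator is onto.

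As in \cite[Sections 3.2 and 3.4]{MS12}, it follows that $\mathcal M$ is a Banach manifold, that the projection $\mathcal M\to\mathcal Y$ is Fredholm of index $m+2k$, and that
\[ \ev=\big(u(x_1),u(y_1),\ldots,u(x_k),u(y_k)\big):\mathcal M\to(M\times M)^k \]
is a submersion. The graph of $\sigma|_U$ has codimension $2n$ in $M\times M$. The preimage of its $k$-th power is thus a submanifold on which the projection to $\mathcal Y$ has index $m-(2n-2)k<0$. By the Sard--Smale theorem, the image of this projection is meager. We have made countably many choices, so there are arbitrarily small $Y$ outside all these images.

Suppose that, for such a $Y$, a simple $J_{p,Y}$-holomorphic curve $u$ has a mirror overlap $O$. Since $u$ is simple, it satisfies (2). After shrinking $O$, we may assume that $u$ is injective on $O$ and that $u(O)\cap\sigma(u(O))=\emptyset$. Choose distinct points $x_1,\ldots,x_k\in Q\cap O$ and points $y_i$ with $u(y_i)=\sigma(u(x_i))$. The $y_i$ are interior since $u(y_i)\notin L$, and they satisfy (3). This contradicts the choice of $Y$.
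\end{proof}

\subsection{Proof of the Main Theorem}
Let $\J_E$ be the set of $J\in\J$ such that every simple $J$-holomorphic curve of area at most $E$, connected or not, has a $\delta$-separated image for some $\delta$. At this point $\delta$ may depend on the curve. By Lemma \ref{lemm:separated} and Proposition \ref{prop:generic}, every compact smooth family can be perturbed into $\bigcap_E\J_E$. In particular $\J_E$ is dense.

\begin{lemma}\label{lemm:uniform}
For each $J\in\J_E$ there are $\delta>0$ and a neighborhood $\mathcal V$ of $J$ in $\J$ such that, for $J'\in\mathcal V$, every simple $J'$-holomorphic curve of area at most $E$ has a $\delta$-separated image.
\end{lemma}

\begin{proof}
Otherwise there are $J_k\to J$ and simple $J_k$-holomorphic curves $u_k$ of area at most $E$ whose images $S_k$ are not $\frac1k$-separated. By Proposition \ref{prop:limit}, we may assume that $S_k$ converges to the image $S$ of a simple $J$-holomorphic curve of area at most $E$. Since $J\in\J_E$, the set $S$ is $\delta$-separated for some $\delta$, at some level $t$.

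For $k$ large, $S_k$ is $\delta$-separated at the same level. Indeed, pairs $p_k,q_k\in S_k\cap U$ with $r(p_k)=t$ and $d(p_k,\sigma(q_k))\leqslant\delta$ have $r(q_k)\leqslant t+\delta$, so they would subconverge to such a pair in $S\cap U$. But a $\delta$-separated set is $\frac1k$-separated as soon as $\frac1k\leqslant\delta$, a contradiction.
\end{proof}

The lemma shows that $\J_E$ is open. A compact set $\mathcal K\subset\J_E$ is covered by finitely many neighborhoods on which both $\delta$ and the constant $C$ of Theorem \ref{Theo:estimate} are uniform. The largest of the numbers $C\delta^{-4}E^2$ is the required bound $N$. This proves Theorem \ref{Theo:main}.\qed

\section{Consequences of the main theorem}\label{sec:consequences}

\subsection{Compactness without a topological hypothesis}

\begin{proof}[Proof of Corollary \ref{coro:compact}]
By Theorem \ref{Theo:main}, we may pass to a subsequence along which $(g,b)$ is constant and $J_k$ converges. Gromov's compactness theorem for bordered curves of fixed topological type (\cite{Liu02}) then gives a convergent subsequence. Along it the class in $H_2(M,L)$ is eventually constant. Hence no sequence of our curves realizes pairwise distinct triples $(g,b,A)$.

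The space $\J$ is connected and locally connected by smooth paths. Join two points of $\J_E$ by a smooth path in $\J$, and perturb it into $\J_{\mathrm{reg}}$. If the perturbation is small, its ends are joined to the given points by short paths in the open set $\J_E$.
\end{proof}

\subsection{Curves in Calabi--Yau threefolds}
Assume that $n=3$ and that the Maslov class vanishes. Every space of simple curves, connected or not, has expected dimension $0$. This dimension drops by $2$ if we impose an interior double point, and by $1$ for a boundary double point or an interior point mapped to $L$. It drops by $4$ for an interior critical point and by $2$ for a critical point on the boundary.

Transversality for these conditions only requires an injective point on each component in the region where $J$ is perturbed (\cite[Section 4]{Ze15}, see also \cite{ES19}). So there is a second category subset $\J'\subset\J$ such that, for $J\in\J'$, every simple curve $u$ is an embedding, satisfies $u^{-1}(L)=\partial\Sigma$, and is isolated in the $\mathcal C^\infty$ topology up to reparameterization.

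\begin{proof}[Proof of Corollary \ref{coro:CY}]
Let $J\in\J'\cap\J_{\mathrm{reg}}$. Part (i) follows from Theorem \ref{Theo:main} with $E\geqslant\omega(A)$.

For (ii) we follow the argument given in \cite{DW21} for closed curves. Suppose that $A$ is primitive and is represented by pairwise distinct connected embedded curves $C_k$. By Proposition \ref{prop:limit}, we may assume that they converge to the image $C$ of a simple curve. This curve is embedded, and it is connected because the $C_k$ are. It meets $L$ cleanly along $\partial C$ and nowhere else. For $k$ large, $C_k$ lies in a neighborhood of $C\cup L$ which deformation retracts onto $C\cup L$. So $A=m[C]$ for an integer $m$. It is positive since both areas are positive, and it equals $1$ since $A$ is primitive.

In $M\setminus L$, the limit current of Proposition \ref{prop:RT} has support $C\setminus L$ and mass at most $\omega(A)=\A(C)$. So it has multiplicity one. In a small enough neighborhood of $L$, the set $C\cup\sigma(C)$ is a smooth embedded curve, and the doubles $C_k\cup\sigma(C_k)$ converge to it with multiplicity one as well. All these curves are calibrated by $\omega$, so they are minimal and their area measures converge. By Allard's regularity theorem (\cite{Al72}), the convergence is smooth, both in $M\setminus L$ and, for the doubles, near $L$. Hence $C_k\to C$ smoothly up to the boundary. This contradicts the fact that $C$ is isolated.
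\end{proof}

\subsection{Remaining questions}
We have not settled the following three points.

First, we do not know whether Theorem \ref{Theo:main} holds for a generic element of $\J(M,\omega)$. The involution $\sigma$ is essential in Proposition \ref{prop:limit}, where it forces the frame of a limit to consist of finitely many circles.

Second, the bound $N$ is not effective. Theorem \ref{Theo:estimate} is quadratic in the area, but the separation constant $\delta$ comes from a compactness argument.

Third, in a divisible class Corollary \ref{coro:CY} bounds the topology of the curves but not their number. To bound their number, one must also exclude accumulation on a multiple cover. By Theorem \ref{Theo:main}, only finitely many topological types of covers are involved in each class.

\end{document}
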